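\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\T}{\hspace*{.3in}}
\newcommand{\Gen}{\mathit{Gen}}
\newcommand{\Read}{\mathit{Read}}
\newcommand{\thin}{\mathit{thin}}

\title{Tight Bounds for Most Uniform Tree Partitioning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
{\bf Abstract.}
We determine the complexity of deleting $k$ edges from a tree with $n$ weighted vertices so as to minimize the difference, or the ratio, between the heaviest and the lightest component. We give a deterministic algorithm that runs in $O(n)+k^{O(\log k)}$ time. Under the Exponential Time Hypothesis no algorithm runs in $n^{o(\log n)}$ time, even on trees of maximum degree three. The problem is therefore quasi-polynomial, although its feasibility test is polynomial and its max-min and min-max relatives are linear. Our algorithm computes the entire trade-off between the lightest and the heaviest component. We prove unconditionally that this trade-off has $k^{\Theta(\log k)}$ points in the worst case, where the upper bound does not depend on $n$.

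\vspace{.15in}\noindent
{\bf Key words and phrases.}
Exponential Time Hypothesis, max-min, min-max, most uniform partition, parametric search, Pareto frontier, quasi-polynomial time, tree partitioning.

\section{Introduction}

Parametric search turns a feasibility test into an optimization algorithm \cite{M79,M83,C}, and a basic question is how much the conversion must cost. Tree partitioning has long been a test case. We are given a tree with $n$ vertices of nonnegative weight, and we must delete $k$ edges so that the resulting parts are well balanced. The max-min problem asks for the lightest part to be as heavy as possible \cite{PS}, and the min-max problem asks for the heaviest part to be as light as possible \cite{BSP}. Megiddo \cite{M83} and Cole \cite{C} solved the max-min problem in $O(n\log^3 n)$ and $O(n\log^2 n)$ time, respectively.\footnote{We write $\log$ for $\log_2$.} Frederickson \cite{F} gave linear-time algorithms for both problems. Frederickson and Zhou \cite{FZ} later gave a more accessible linear-time treatment of paths and of max-min on trees. When one side of the balance is constrained, then, optimization costs no more than a feasibility test.

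Each of these criteria ignores one end of the scale. The {\it most uniform} partitioning problem controls both ends, by minimizing the difference between the heaviest and the lightest part. Lucertini, Perl and Simeone \cite{LPS} solved it in polynomial time on paths, where there are only $O(n^2)$ candidate weights for a part. In a tree there can be exponentially many. The feasibility test is nevertheless polynomial. Ito, Nishizeki, Schr\"oder, Uno and Zhou \cite{I} decide in $O(k^4n)$ time whether all parts can be given weights in a prescribed window $[l,u]$. Their test has since been extended to cactus graphs \cite{BS} and taken up in the sampling of balanced partitions \cite{A}. What does it cost to pass from this test to the narrowest feasible window?

We show that the cost is a factor of $k^{\Theta(\log k)}$, in the following three senses. Call the set of minimal feasible windows the {\it frontier}. Its two ends give the min-max and max-min optima, and it contains an optimum for every objective that prefers a heavier lightest part and a lighter heaviest part. First, the largest possible size of the frontier is $k^{\Theta(\log k)}$ (Theorems~\ref{thm:upper} and~\ref{thm:many}). Second, the whole frontier can be computed in $O(n)+k^{O(\log k)}$ time (Theorem~\ref{thm:alg}). This is linear for all $k\le 2^{c\sqrt{\log n}}$, where $c>0$ is a constant. Third, under the Exponential Time Hypothesis (ETH), neither the difference nor the ratio can be minimized in $n^{o(\log n)}$ time, and hence not in $k^{o(\log k)}n^{O(1)}$ time. A polynomial-time algorithm would already imply $\mathrm{FPT}=\mathrm{W}[1]$ (Theorem~\ref{thm:hard}). Thus under ETH the most uniform partitioning problem on trees is neither polynomial nor NP-hard.

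The third result conflicts with a statement in the literature. Lari, Puerto, Ricca and Scozzari \cite{LPRS} describe the complexity of this problem as a question that had been open for several years. They announce polynomial-time algorithms for it and for a variant with prescribed centers. If weights are written in binary, then by Theorem~\ref{thm:hard} either algorithm would imply $\mathrm{FPT}=\mathrm{W}[1]$ and refute ETH. We have seen only the abstract of \cite{LPRS}, so we cannot say whether the discrepancy comes from a different convention or from an error. For integer weights, time polynomial in $n$ and the {\it total weight} follows from \cite{I} by trying every window. Our lower bound under ETH uses weights of $O(\log^2 n)$ bits, and its proof can be checked independently of our upper bounds.

We use several earlier ideas. Moving a cut to improve a partition is the basis of the shifting algorithms \cite{PS,BSP}. From \cite{F,FZ} we take the plan of pruning the tree and searching its long paths, so that a feasibility test takes sublinear time. Our test keeps its tables small by the gap-filling idea of \cite{I}. The form of our bounds recalls the $n^{\Theta(\log n)}$ bounds of Gusfield \cite{G} and Carstensen \cite{Ca} for parametric shortest paths. As there, the upper bound comes from halving, and the lower bound from a recursion that multiplies the size by a constant at each level. Two ingredients are new. One is that all cuts between parts of noticeably different weights can be confined to $k^{O(1)}$ edges, simultaneously for the whole frontier. The other is a subtree that reads off one digit of the position of the window.

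Section~\ref{sec:paradigm} sets up a search along the frontier. Section~\ref{sec:frontier} bounds the size of the frontier, and Section~\ref{sec:alg} completes the algorithm. Section~\ref{sec:lower} proves the lower bounds.

\section{A Paradigm for Search with Two Parameters}
\label{sec:paradigm}

In this section we define the frontier, explain how we break ties, and show how to walk along the frontier with a feasibility test.

Let $T$ be the tree, and let $w(X)$ be the weight of a set $X$ of vertices. Let $W$ be the total weight and $\mu=W/(k+1)$. The case $k=1$ is solved by trying every edge, so we assume $2\le k<n$. Our algorithms do arithmetic and comparisons on weights at unit cost. A {\it partition} is given by $k$ edges, its {\it cuts}, whose deletion leaves $k+1$ {\it parts}. Its {\it span} is $[l,u]$, where $l$ and $u$ are the least and greatest weights of a part. Its {\it range} is $u-l$, and its {\it ratio} is $u/l$. A {\it window} is an interval, and it is {\it feasible} if it contains the span of some partition.

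The {\it frontier} is the set of spans that are minimal under inclusion. We list it as $[l_1,u_1],\dots,[l_F,u_F]$, where $l_1<\dots<l_F$ and $u_1<\dots<u_F$. Then $L=l_F$ is the max-min optimum, $U=u_1$ is the min-max optimum, and $L\le\mu\le U$. We put $\Delta=U-L$.

For example, take the path with weights $4,12,1,6,7$ and $k=2$. The frontier consists of $[4,13]$, from parts of weights $4,13,13$, and $[7,16]$, from parts of weights $16,7,7$. The windows $[5,14]$ and $[6,15]$ have the same length and lie between these two, but they are infeasible. So feasibility is not monotone in the position of a window.

\begin{lemma}
\label{lem:core}
Every frontier interval contains $[L,U]$ and is contained in $[\mu-k\Delta,\mu+k\Delta]$.
\end{lemma}
\begin{proof}
The first claim follows from the ordering. A partition with span $[l_1,U]$ shows that $l_1\ge W-kU=\mu-k(U-\mu)\ge\mu-k\Delta$. A partition with span $[L,u_F]$ shows that $u_F\le W-kL\le\mu+k\Delta$.
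\end{proof}

Say that a weight function $w'$ {\it refines} $w$ if $w(X)<w(Y)$ implies $w'(X)<w'(Y)$ for all vertex sets $X$ and $Y$.

\begin{lemma}
\label{lem:refine}
Let $w'$ refine $w$. For each frontier interval of $w'$, choose a partition with that span. Then every frontier interval of $w$ is the $w$-span of a chosen partition.
\end{lemma}
\begin{proof}
Let the $w$-span of $P$ be on the frontier. Some chosen $P'$ has its $w'$-span inside that of $P$. Each part $X$ of $P'$ thus satisfies $w'(A)\le w'(X)\le w'(B)$ for some parts $A,B$ of $P$, and so $w(A)\le w(X)\le w(B)$. By minimality, $P$ and $P'$ have the same $w$-span.
\end{proof}

Adding a small $\zeta>0$ to every vertex weight refines $w$. An algorithm can treat $\zeta$ symbolically, by storing each number as a pair and comparing pairs lexicographically. At the end it sets $\zeta=0$ and discards the spans that are not minimal. {\it We therefore assume that all weights are positive.}

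We use a second refinement in the analysis only. Root $T$, and add $\eta^i$ to the weight of the $i$-th vertex in preorder, for a sufficiently small $\eta\in(0,1/2]$. We call the resulting weights {\it generic}. They refine $w$, and they give distinct weights to distinct vertex sets.

The following algorithm lists the frontier from left to right.

\bigskip\noindent
{\bf Algorithm} {\it SWEEP}\\
\T $l\leftarrow0$\\
\T {\bf loop}\\
\T\T $u\leftarrow$ the least value such that $(l,u]$ is feasible; {\bf stop} if there is none\\
\T\T $l\leftarrow$ the greatest value $l'$ such that $[l',u]$ is feasible\\
\T\T Output $[l,u]$.\\
\T {\bf endloop}
\bigskip

Consider a feasibility test that accepts windows $[l,u]$ with $l>0$ and windows $(l,u]$ with $l\ge0$, possibly empty. Call it {\it plain} if it uses $l$ and $u$ only in comparisons $x\le u$, $x\le u-l$, and $x\ge l$ (or $x>l$ for a half-open window), where $x$ is computed from the weights. We implement the two searches by Megiddo's method \cite{M79}.

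\begin{lemma}
\label{lem:sweep}
{\it SWEEP} outputs the frontier. Given a plain test that takes time $t$, each of its searches takes $O(t^2)$ time.
\end{lemma}
\begin{proof}
If $i$ is least with $l_i>l$, then the first search finds $u_i$ and the second finds $l_i$. If there is no such $i$, then the algorithm stops.

For the first search, maintain $\lambda_1<\lambda_2$ such that $(l,\lambda_1]$ is infeasible, and either $(l,\lambda_2]$ is feasible or $\lambda_2=\infty$. Start with $\lambda_1=l$ and $\lambda_2=\infty$, and simulate the test with $u$ unspecified. A comparison that involves $u$ has the form $u\ge c$ with $c$ known. If $\lambda_1<c<\lambda_2$, test $(l,c]$ and move $\lambda_1$ or $\lambda_2$ to $c$. The comparison now has the same outcome for all $u\in[\lambda_1,\lambda_2)$, and the simulation continues. When it ends, the test has the same result for all these $u$ as for $\lambda_1$. Hence the answer is $\lambda_2$, where $\infty$ means that there is none.

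For the second search, keep $[\lambda_1,u]$ feasible and $[\lambda_2,u]$ infeasible, starting with $\lambda_1=l$ and $\lambda_2=2u$. The comparisons have the form $l'\le c$. The same argument shows that all $l'\in(\lambda_1,\lambda_2]$ are infeasible at the end, so the answer is $\lambda_1$. Each search makes $O(t)$ tests.
\end{proof}

\section{Bounding the Frontier}
\label{sec:frontier}

In this section we show that $F\le k^{O(\log k)}$. By Lemma~\ref{lem:refine}, passing to generic weights does not decrease $F$, so we assume that the weights are generic.

Let $T_v$ be the subtree rooted at $v$, and let $s(v)=w(T_v)$. We rank the children of a vertex by $s$. The edges from vertices to their heaviest children divide the vertices into vertical paths, as in \cite{ST}. We call these paths {\it spines}. The {\it mass} of a spine is $s(v)$ for its top vertex $v$. The {\it drop} of a vertex $v$ is $g(v)=s(v)-s(c)$, where $c$ is its heaviest child, and $g(v)=s(v)$ if $v$ is a leaf. The drops on a spine add up to its mass.

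\begin{lemma}
\label{lem:spines}
If $q$ spines have mass greater than $\theta>0$, then there are $q$ disjoint subtrees $T_v$ of weight greater than $\theta$. In particular, $q<W/\theta$.
\end{lemma}
\begin{proof}
On each such spine take the lowest $v$ with $s(v)>\theta$. Every proper descendant $c$ of $v$ has $s(c)\le\theta$, so no chosen vertex is a descendant of another.
\end{proof}

Among the partitions whose part weights lie in $[l_i,u_i]$, let $P_i$ be the one whose increasing list of part weights is lexicographically largest. We call $P_1,\dots,P_F$ {\it canonical}. The choice of $P_i$ forbids the following {\it exchange}: replacing some parts by equally many new parts, each of weight at most $u_i$ and each heavier than the lightest part replaced.

\begin{lemma}
\label{lem:exchange}
Let $ab$ be a cut of a canonical partition, with $a$ in part $A$, $b$ in part $B$, and $w(A)>w(B)$.
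\begin{enumerate}
\item[(a)] We have $g(a)\ge w(A)-w(B)$.
\item[(b)] The vertex $b$ is the parent of $a$ or one of its $k$ heaviest children.
\item[(c)] If $w(A)+w(B)\le\mu$, then at most $2k+1$ spines have mass greater than $w(B)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Every component $C$ of $A-a$ is lighter than $B$. Otherwise $C$ and $(A\setminus C)\cup B$ would both be heavier than $B$, and hence both lighter than $A$. Replacing $A$ and $B$ by them would be an exchange.

(a) Every component of $(A\cup B)-a$ has weight at most $w(B)$. Remove from $A\cup B$ the at most two components that contain the parent or the heaviest child of $a$. What remains has weight at most $g(a)$. Thus $w(A)+w(B)\le2w(B)+g(a)$.

(b) Suppose that $b$ and $c$ are children of $a$ with $s(c)>s(b)$. Then $s(c)>w(B)$, so $T_c$ is not a component of $A-a$. Hence $T_c$ contains the lower end of one of the other $k-1$ cuts. There are at most $k-1$ such $c$.

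(c) We claim that no part $C$ can be split at an edge into two pieces heavier than $B$. This is clear for $C=B$. For $C=A$, one of the pieces lies in a component of $A-a$. For any other $C$, splitting $C$ and merging $A$ with $B$ would be an exchange, since $\mu\le u_i$.

If (c) fails, Lemma~\ref{lem:spines} gives $2k+2$ disjoint subtrees heavier than $B$. At least $k+2$ of them contain no lower end of a cut, so two of them lie within the same part. Splitting that part at the edge above one of the two contradicts the claim.
\end{proof}

Call a cut of a canonical partition {\it skew} if the weights of its two parts differ by more than $\Delta/k$. Let $S$ consist of the root and the lower ends of the skew cuts of all of $P_1,\dots,P_F$.

\begin{lemma}
\label{lem:skew}
We have $|S|=O(k^7)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:exchange}(a), the end $a$ of a skew cut that lies in the heavier part has $g(a)>\Delta/k$.

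Suppose first that $\Delta\ge\mu/(2k)$. Then $g(a)>\theta$, where $\theta=\mu/(2k^2)$. Fewer than $W/\theta=O(k^3)$ spines contain such a vertex, and each contains fewer than $W/\theta$ of them. By Lemma~\ref{lem:exchange}(b), each $a$ accounts for at most $k+1$ edges. The total is $O(k^7)$.

Suppose now that $\Delta<\mu/(2k)$. By Lemma~\ref{lem:core}, every part of a canonical partition is heavier than $\mu/2$. So the lower end $v$ of a cut lies on one of the fewer than $2k+2$ spines of mass greater than $\mu/2$. Moreover $T_v$ is a union of $j$ parts for some $1\le j\le k$, and so $|s(v)-j\mu|\le k^2\Delta$. Fix the spine and $j$, and let $Q$ be the set of vertices on the spine that satisfy this inequality. They are consecutive, and the drops of all but the lowest add up to at most $2k^2\Delta$. Thus at most $2k^3+1$ vertices of $Q$ have drop greater than $\Delta/k$. If $v\in Q$ is the lower end of a skew cut, then $v$ is one of these vertices, or the heaviest child of one, or the highest vertex of $Q$. The total over all spines and all $j$ is $O(k^5)$.
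\end{proof}

We next interleave the frontier with infeasible windows. Define $J_1,\dots,J_{2F-1}$ by
\[
J_{2i-1}=[l_i,u_i],\qquad J_{2i}=[l_{i+1},u_i].
\]
By minimality, $J_\tau$ is feasible exactly when $\tau$ is odd. Every $J_\tau$ contains $[L,U]$. Put
\[
J_\tau^-=J_\tau\cap(-\infty,U],\qquad J_\tau^+=J_\tau\cap[L,\infty).
\]
As $\tau$ increases, $J_\tau^-$ can only shrink and $J_\tau^+$ can only grow.

A {\it $\tau$-tiling} of a connected vertex set divides it into connected {\it blocks}, and divides each block into connected parts, subject to two conditions. The top vertex of each block is in $S$. Each block is either {\it low}, meaning that all its part weights are in $J_\tau^-$, or {\it high}, meaning that all are in $J_\tau^+$. For $v\in S$ and $1\le j\le k+1$, let $\Phi_{v,j}(\tau)$ be the statement that $T_v$ has a $\tau$-tiling with $j$ parts in all.

\begin{lemma}
\label{lem:alternate}
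The statement $\Phi_{\mathrm{root},k+1}(\tau)$ holds if and only if $\tau$ is odd.
\end{lemma}
\begin{proof}
A $\tau$-tiling of $T$ with $k+1$ parts shows that $J_\tau$ is feasible. Conversely, let $\tau=2i-1$. Take the parts of $P_i$, and form blocks by deleting only its skew cuts. Two parts in one block are linked by at most $k$ cuts that are not skew, so their weights differ by at most $\Delta$. A block therefore cannot have both a part lighter than $L$ and a part heavier than $U$, and so it is low or high.
\end{proof}

It remains to show that these statements cannot change too often. The {\it level} of $v\in S$ is $\lfloor\log|S\cap T_v|\rfloor$. Levels do not increase as we descend. The vertices of $S\cap T_v$ that have the same level as $v$ lie on one vertical path, since two of them with disjoint subtrees would force $v$ to a higher level. Let $C=1+2(k+1)|S|^2$.

\begin{lemma}
\label{lem:runs}
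For each $h\ge0$, the indices $1,\dots,2F-1$ can be divided into at most $C^h$ runs of consecutive indices, so that each $\Phi_{v,j}$ with $v$ of level less than $h$ is constant on each run.
\end{lemma}
\begin{proof}
For $h=0$ one run suffices. Given the runs for $h$, we divide each run $I$ into at most $C$ runs for $h+1$.

A {\it segment} is a set $T_v$ or $T_v\setminus T_{v'}$, where $v,v'\in S$ have level $h$ and $v'$ is a proper descendant of $v$. There are at most $|S|^2$ segments. A tiling of a segment is {\it simple} if every block except the top block has its top vertex at a level less than $h$. For each segment and each $j\le k+1$, consider the two statements
\begin{center}
``the segment has a simple $\tau$-tiling with $j$ parts whose top block is low (high).''
\end{center}

We claim that each of them changes at most once on $I$. If a vertex $y\in S$ of the segment has level less than $h$, then it is not an ancestor of $v'$, so all of $T_y$ lies in the segment. A simple tiling thus consists of a top block with its parts, together with arbitrary tilings of the subtrees $T_y$ of the segment that hang from that block, where each such $y$ is in $S$ and has level less than $h$. Fix the top block, its parts, and the number of parts in each $T_y$. Whether the subtrees have the required tilings does not depend on $\tau\in I$. The top block is low on an initial portion of $I$ and high on a final portion. Taking the union over all choices, we see that the first statement holds on an initial portion of $I$ and the second on a final portion. This proves the claim.

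We can therefore divide $I$ into at most $C$ runs on which all these statements are constant. Now let $v$ have level $h$. In any tiling of $T_v$, the block tops of level $h$ form a descending sequence $v=v_1,\dots,v_q$. So the tiling consists of simple tilings of the segments $T_{v_1}\setminus T_{v_2},\dots,T_{v_{q-1}}\setminus T_{v_q},T_{v_q}$. Conversely, simple tilings of any such sequence of segments form a tiling of $T_v$. Hence $\Phi_{v,j}$ is a fixed Boolean combination of the statements above, and it is constant on each new run.
\end{proof}

\begin{theorem}
\label{thm:upper}
For every weighted tree, the frontier for $k$ cuts has at most $k^{O(\log k)}$ intervals.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:runs} with $h=\lfloor\log|S|\rfloor+1$. By Lemma~\ref{lem:alternate}, every run is a single index, so $2F-1\le C^h$. By Lemma~\ref{lem:skew}, $C=k^{O(1)}$ and $h=O(\log k)$.
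\end{proof}

\section{Computing the Frontier}
\label{sec:alg}

In this section we give a plain feasibility test that takes $k^{O(1)}\log n$ time after linear preprocessing. We first reduce the tree to $O(k^3)$ paths, and then handle each path by binary search.

\subsection{Pruning the Tree}

We return to arbitrary positive weights. Whenever we rank vertices by $s$, we break ties in favor of the vertex that is earlier in preorder. This gives the same ranking as the generic weights, and hence the same spines.

\bigskip\noindent
{\bf proc} {\it prune}\\
\T Compute $s$, $g$ and the spines.\\
\T Mark all vertices on the $4k+4$ spines of largest mass.\\
\T {\bf for} each vertex $a$ on these spines with $g(a)\ge\mu/2$ {\bf do}\\
\T\T Mark the $k$ heaviest children of $a$.\\
\T {\bf endfor}
\bigskip

If there are fewer spines or children than requested, we mark all of them. With linear-time selection \cite{BFPRT}, the procedure takes $O(n)$ time. A spine has smaller mass than the spine from which it hangs, so the marked vertices form a subtree $K$ that contains the root. Each spine has at most $2k+2$ vertices of drop at least $\mu/2$, so $K$ has $O(k^3)$ leaves.

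\begin{lemma}
\label{lem:prune}
Every feasible window contains the span of a partition whose cuts are edges of $K$.
\end{lemma}
\begin{proof}
Take the generic weights, with $\eta$ so small that every inequality $g(a)<\mu/2$ is preserved. By Lemma~\ref{lem:refine}, it suffices to show that the lower end $v$ of each cut $ab$ of a canonical partition is marked. We use the notation of Lemma~\ref{lem:exchange}, with all quantities generic. Since $T_v$ contains $A$ or $B$, the spine of $v$ has mass at least $w(B)$.

If $w(A)+w(B)\le\mu$, then this spine is among the $2k+2$ of largest mass, by Lemma~\ref{lem:exchange}(c). If $w(B)>\mu/4$, then it is also marked, since fewer than $4k+4$ spines have mass greater than $\mu/4$. In the remaining case, Lemma~\ref{lem:exchange}(a) gives $g(a)\ge w(A)-w(B)>\mu/2$. Then the spine of $a$ is marked, and so are the $k$ heaviest children of $a$. By Lemma~\ref{lem:exchange}(b), $v$ is either $a$ or one of these children.
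\end{proof}

\subsection{The Feasibility Test}

Divide $K$ into $O(k^3)$ vertical {\it chains} by detaching the children of every vertex that has at least two children in $K$. For a chain $v_1,\dots,v_m$, listed from the bottom, we store the increasing array $\Sigma=(s(v_1),\dots,s(v_m))$. The values of $s$ always refer to $T$.

Fix a nonempty window $J$ of positive numbers, with endpoints $l$ and $u$. A {\it $j$-selection} in $T_v$ is a set $Y$ of $j$ marked vertices of $T_v$ such that, after we delete the edge above each of them, the component of each $y\in Y$ has weight in $J$. We allow $Y$ to contain the root, for which no edge is deleted. The {\it total} of $Y$ is the combined weight of these $j$ components, which is the weight of $\bigcup_{y\in Y}T_y$. Let $D_j(v)$ be the set of totals of $j$-selections in $T_v$. Then $D_0(v)=\{0\}$ and $D_j(v)\subseteq[jl,ju]$. A total equals $W$ only if the root is selected. So by Lemma~\ref{lem:prune}, $J$ is feasible if and only if $W\in D_{k+1}(\mathrm{root})$.

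These sets can be large, but gaps of length at most $u-l$ in them do not matter \cite{I}. Write $X+Y=\{x+y:x\in X,\ y\in Y\}$. A {\it sketch} of a finite set $X$ is a subset $X'$ with $X'+J=X+J$. A sketch has the same maximum as $X$. Unions and sums of sketches are sketches of the corresponding unions and sums.

The function $\thin(X)$ sorts $X$ and, while there are consecutive elements $x<x'<x''$ with $x''-x\le u-l$, deletes $x'$. The result is a sketch of $X$. If $X\subseteq[jl,ju]$ with $j\ge1$, then the result has at most $2j$ elements, because $2j+1$ elements would spread over more than $j(u-l)$. Our test computes a sketch $E_j(v)$ of $D_j(v)$ for the top vertex $v$ of each chain.

\bigskip\noindent
{\bf func} {\it WTEST} ({\bf window} $J$)\\
\T {\bf for} each chain $v_1,\dots,v_m$ with array $\Sigma$, in bottom-up order {\bf do}\\
\T\T $B_0\leftarrow\{0\}$; $B_1,\dots,B_{k+1}\leftarrow\emptyset$\\
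\T\T {\bf for} each child $c$ of $v_1$ in $K$ {\bf do}\\
\T\T\T Simultaneously for all $j$, set $B_j\leftarrow\thin\bigl(\bigcup_{i=0}^{j}(B_i+E_{j-i}(c))\bigr)$.\\
\T\T {\bf endfor}\\
\T\T $E_0(v_m)\leftarrow\{0\}$\\
\T\T {\bf for} $j\leftarrow1$ {\bf to} $k+1$ {\bf do}\\
\T\T\T $X\leftarrow B_j$\\
\T\T\T For each $x\in E_{j-1}(v_m)$, find by binary search the least and the\\
\T\T\T\T greatest element of $\Sigma\cap(x+J)$, if any, and add them to $X$.\\
\T\T\T $E_j(v_m)\leftarrow\thin(X)$\\
\T\T {\bf endfor}\\
\T {\bf endfor}\\
\T {\bf return} whether $W\in E_{k+1}(\mathrm{root})$
\bigskip

\subsection{Analysis of the Algorithm}

\begin{lemma}
\label{lem:test}
{\it WTEST} is a plain feasibility test that takes $O(k^7\log n)$ time. For a feasible window it can report the cuts of a partition within the same time.
\end{lemma}
\begin{proof}
If $J$ is empty, then all sets with index $j\ge1$ stay empty and the answer is correct. Otherwise consider a chain, and assume that the chains below it have correct sketches. Let $B_j^*$ be the set of totals of the $j$-selections in $T_{v_m}$ that avoid the chain. Such a selection is a union of independent selections in the subtrees of the marked children of $v_1$. So the first inner loop makes $B_j$ a sketch of $B_j^*$. We claim that for $j\ge1$,
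\begin{equation}
\label{eq:chain}
D_j(v_m)=B_j^*\ \cup\ \bigl(\Sigma\cap(D_{j-1}(v_m)+J)\bigr).
\end{equation}
Suppose that $v_h$ is the highest vertex of the chain in a $j$-selection. The total is then $s(v_h)$. The other selected vertices form a $(j-1)$-selection with some total $x$, and the component of $v_h$ has weight $s(v_h)-x\in J$. Conversely, suppose that a $(j-1)$-selection has total $x$, and that $s(v_h)-x\in J$. Then $x<s(v_h)$, so the selection contains none of $v_h,\dots,v_m$. It therefore lies below $v_h$, and adding $v_h$ gives a $j$-selection with total $s(v_h)$. This proves (\ref{eq:chain}).

Replacing $D_{j-1}(v_m)$ by a sketch does not change the right side of (\ref{eq:chain}). Each set $\Sigma\cap(x+J)$ has diameter at most $u-l$, so its extreme elements form a sketch of it. By induction $E_j(v_m)$ is a sketch of $D_j(v_m)$. No total exceeds $W$, and sketches preserve maxima, so the answer is correct.

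There are $O(k^3)$ chains and $O(k^3)$ children $c$. A child costs $O(k^4\log k)$ time, for forming and thinning $O(k^4)$ sums. The second inner loop costs $O(k^2\log n)$ time per chain. The endpoints $l$ and $u$ occur only in the binary searches and in $\thin$, in the permitted forms. To report the cuts, we record how each stored total was formed.
\end{proof}

\begin{theorem}
\label{thm:alg}
The frontier of a tree with $n$ vertices, together with the $k$ cuts of a partition for each frontier interval, can be computed in $O(n)+k^{O(\log k)}$ time. In particular, partitions of minimum range and of minimum ratio can be found in this time.
\end{theorem}
\begin{proof}
Run {\it prune}, and then run {\it SWEEP} with {\it WTEST}. By Lemmas~\ref{lem:sweep} and~\ref{lem:test}, the time is $O(n+Fk^{14}\log^2n)$. We have $Fk^{14}\log^2n\le F^2k^{28}+\log^4n$, and Theorem~\ref{thm:upper} gives the bound. Shrinking a span increases neither its range nor its ratio, so both minima are attained on the frontier.
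\end{proof}

The superpolynomial term is needed only for an exact answer.

\begin{corollary}
\label{cor:approx}
For $0<\varepsilon\le1$, a partition whose range is at most $1+\varepsilon$ times the minimum can be found in $O(n)+(k/\varepsilon)^{O(1)}$ time.
\end{corollary}
\begin{proof}
Find $U$ by the first search of {\it SWEEP} with $l=0$, and $L$ by the second search with $u=W$. If $\Delta=0$, then $U=\mu$ and a min-max partition has range zero. Otherwise run the first search for $l=\max(0,L-i\varepsilon\Delta)$, $i=1,\dots,\lceil k/\varepsilon\rceil+1$, and keep the best partition. Let $[l^*,u^*]$ be a shortest frontier interval. By Lemma~\ref{lem:core}, $u^*-l^*\ge\Delta$ and $L-k\Delta\le l^*\le L$. So some value tried satisfies $l^*-\varepsilon\Delta\le l<l^*$, and it yields range at most $u^*-l^*+\varepsilon\Delta$. The time is bounded as in Theorem~\ref{thm:alg}.
\end{proof}

\section{Lower Bounds}
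\label{sec:lower}

In this section we show that the exponents in Theorems~\ref{thm:upper} and~\ref{thm:alg} have the right order. We fix the length of the window and regard its position as a number with $r$ digits. We then build a tree that reads these digits and checks constraints between them. From the earlier sections we need only the definitions.

\subsection{Schemes}

A {\it scheme} is a rooted tree in which each node $h$ has an integer {\it offset} $\beta(h)$, and each edge $e$ has a finite nonempty {\it domain} $X_e$ of integers. An {\it assignment} chooses a value $x_e\in X_e$ for every edge. The {\it load} of a node is its offset, plus the values on the edges to its children, minus the value on the edge above it, if there is one. The next lemma turns values into positions of cuts and loads into weights of parts.

\begin{lemma}
\label{lem:scheme}
Let a scheme have $k$ edges and at most $q$ children per node, and let $d$ be a positive integer. In polynomial time we can construct an integer $Z$ and a tree of maximum degree at most three, with positive integer weights and at most $q(k+1)+\sum_e|X_e|$ vertices, whose partitions with $k$ cuts satisfy the following.
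\begin{enumerate}
\item[(a)] Each assignment gives a partition whose part weights are the loads increased by $qZ$.
\item[(b)] Every partition of range at most $d$ arises in this way.
\item[(c)] Every partition of range at most $d$ has a smaller ratio than every partition of range greater than $d$.
\end{enumerate}
\end{lemma}
\begin{proof}
Replace each node by a {\it hub}, which is a path of $q$ vertices. Let $e$ join a node to its $i$-th child, and let $X_e=\{a_1<\dots<a_p\}$. Replace $e$ by a {\it connector}, which is a path of $p$ edges from the $i$-th vertex of the parent's hub to the first vertex of the child's hub. Its inner vertices have weights $a_2-a_1,\dots,a_p-a_{p-1}$, in order from the parent. Every hub vertex has weight $Z$, except that the first vertex of the hub of $h$ has weight $Z+\gamma(h)$, where
\[
\gamma(h)=\beta(h)+\sum_{e\text{ to a child of }h}\min X_e\ -\ \max X_{e(h)}.
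\]
Here $e(h)$ is the edge above $h$, and the last term is omitted at the root. Let $Y$ be $\sum_h|\gamma(h)|$ plus the weight of all inner vertices of connectors, and put $Z=(2d+2)(Y+1)$. A vertex set that contains $j$ hub vertices has weight within $Y$ of $jZ$.

(a) If $x_e=a_j$, cut the $j$-th edge of the connector of $e$. The connector then contributes $x_e-\min X_e$ to the parent's part and $\max X_e-x_e$ to the child's part. So the part of $h$ has weight $qZ$ plus the load of $h$.

(b) Since $Z-2Y>d$, all parts contain the same number of hub vertices, namely $q$. Each side of a cut is a union of parts, so it contains a multiple of $q$ hub vertices. This is false for an edge inside a hub. Hence no hub is cut, and each part contains exactly one hub. Each of the $k$ connectors is therefore cut exactly once.

(c) A partition of range at most $d$ has ratio at most $1+d/(qZ-Y)$. In any partition the lightest part weighs at most $qZ+Y$, so a range of at least $d+1$ gives a ratio of at least $1+(d+1)/(qZ+Y)$. The first bound is smaller than the second, because $(2d+1)Y<qZ$.
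\end{proof}

\subsection{Reading the Position of the Window}

Fix integers $r,m\ge2$, and let $N=m^r$ and $N_i=m^{r-i}$. Write each integer $t\in[0,N)$ as $t=\sum_{i=1}^rt_iN_i$, with digits $t_i\in\{0,\dots,m-1\}$. For any integer $t$, let
\[
I_t=[\,t-2N,\ t+2N\,].
\]
An assignment is {\it valid for $t$} if all loads lie in $I_t$. For $0\le t<N$ we have
\begin{equation}
\label{eq:window}
[-N,N]\subseteq I_t\subseteq(-3N,3N).
\end{equation}
A {\it gadget} is a scheme with an additional edge above its root, by which it can be attached to a parent. Its {\it outputs at $t$} are the values that this edge takes in assignments valid for $t$.

The first gadget makes a free choice. Let $X$ be a nonempty set of integers of absolute value at most $10m^2N$. The {\it generator} $\Gen(X)$ is a path of $10m^2$ nodes of offset zero. The edge above its $i$-th lowest node has as its domain the numbers $\max(-iN,\min(x,iN))$ for $x\in X$. The top edge thus has domain $X$. If we use the same $x$ on every edge, then all loads lie in $[-N,N]$. By (\ref{eq:window}), the set of outputs is exactly $X$ at every $t\in[0,N)$.

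The second gadget reports a digit. To test a guess for $t_j$ against the two ends of the window, it needs the prefix $\sum_{i<j}t_iN_i$. But it can pass a digit from one edge to the next only by using values that are farther apart than the length of the window, while the prefix needs small multiples of the digits. We resolve this by reading each earlier digit twice, with large multipliers that nearly cancel. The two readings agree because they see the same window.

For $1\le j\le r$ and an integer $\alpha$ with $8N\le|\alpha|\le8mN$, the {\it reader} $\Read(j,\alpha)$ is defined as follows. In each domain, $a$ ranges over $0,\dots,m-1$.

\bigskip\noindent
{\bf gadget} $\Read(j,\alpha)$\\
\T The root $B$ has offset $-2N+N_j-1$. The edge above it has domain $\{\alpha a\}$.\\
\T $B$ has a child $A$ of offset $2N$. The edge above $A$ has domain $\{(\alpha+N_j)a\}$.\\
\T Attach $\Gen(\{(\alpha+2N_j)a\})$ to $A$.\\
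\T {\bf for} $i\leftarrow1$ {\bf to} $j-1$ {\bf do}\\
\T\T Attach a copy of $\Read(i,8N+N_i)$ and a copy of $\Read(i,-8N)$ to $A$.\\
\T\T Attach another copy of each to $B$.\\
\T {\bf endfor}
\bigskip

The arguments of the attached gadgets are within the permitted bounds, since $9N\le8mN$ and $(8m+2)mN\le10m^2N$.

\begin{lemma}
\label{lem:read}
For every integer $t\in[0,N)$, the set of outputs of $\Read(j,\alpha)$ at $t$ is $\{\alpha t_j\}$.
\end{lemma}
\begin{proof}
We use induction on $j$. The attached readers have valid assignments, and in any such assignments they contribute to each of $A$ and $B$ exactly
\[
\pi=\sum_{i<j}\bigl((8N+N_i)t_i-8Nt_i\bigr)=\sum_{i<j}t_iN_i .
\]
Let the generator output $(\alpha+2N_j)a$, which it can do for any digit $a$. Let the edges above $A$ and $B$ have values $(\alpha+N_j)a'$ and $\alpha a''$. The two loads are
\begin{align*}
\mathrm{load}(A)&=2N+[\pi+N_ja]+(\alpha+N_j)(a-a'),\\
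\mathrm{load}(B)&=-2N+[\pi+N_ja'+N_j-1]+\alpha(a'-a'').
\end{align*}
Both bracketed terms lie in $[0,N)$. If $a\ne a'$ or $a'\ne a''$, then one of the final terms has absolute value at least $7N$, and by (\ref{eq:window}) that load is outside $I_t$. So a valid assignment has $a=a'=a''$. In that case the load of $A$ is in $I_t$ if and only if $\pi+N_ja\le t$. The load of $B$ is in $I_t$ if and only if $t\le\pi+N_ja+N_j-1$. Both hold exactly when $a=t_j$.
\end{proof}

As an illustration, take $r=m=2$, so that $I_t=[t-8,t+8]$. In a reader for the first digit, the loads of $B$ and $A$ are $-7$ and $8$ if $a=0$, and they are $-5$ and $10$ if $a=1$. The first pair fits $I_0$ and $I_1$, and the second fits $I_2$ and $I_3$. In a reader for the second digit, the loads are $-8+2t_1+a$ and $8+2t_1+a$. They fit $I_t$ only for $t=2t_1+a$.

A {\it constraint system} consists of a nonempty relation $R_{ij}\subseteq\{0,\dots,m-1\}^2$ for each $1\le i<j\le r$. A {\it solution} is an integer $t\in[0,N)$ with $(t_i,t_j)\in R_{ij}$ for all $i<j$. We build a scheme for the system. Its root has offset $2N$, and all edges at the root have domain $\{0\}$. One child of the root is a leaf of offset $-N-1$. For each $i<j$, the root also has a child of offset zero, called a {\it checker}, to which we attach
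\[
\Read(i,8mN),\qquad \Read(j,8N),\qquad \Gen\bigl(\{-8N(ma+b):(a,b)\in R_{ij}\}\bigr).
\]

\begin{lemma}
\label{lem:system}
For an integer $t$, this scheme has an assignment valid for $t$ if and only if $t$ is a solution. No assignment is valid for two different integers. The scheme has $O(r^25^rm^2)$ nodes, $O(r^2)$ children per node, and domains of size at most $m^2$.
\end{lemma}
\begin{proof}
The loads $2N$ and $-N-1$ of the root and its leaf child both lie in $I_t$ exactly when $0\le t<N$. For such $t$, the readers and generators have valid assignments. By Lemma~\ref{lem:read}, the possible loads of the checker for $i<j$ are then
\[
8N\bigl((mt_i+t_j)-(ma+b)\bigr),\qquad (a,b)\in R_{ij}.
\]
By (\ref{eq:window}), such a load is in $I_t$ exactly when it is zero, that is, when $(a,b)=(t_i,t_j)$. This proves the first claim. The second holds because the outputs of the readers determine every digit of $t$.

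Let $\rho_j$ be the number of readers in $\Read(j,\alpha)$, including itself. Then $\rho_j=1+4\sum_{i<j}\rho_i$, so $\rho_j=5^{j-1}$. Each reader and each checker has $O(m^2)$ nodes of its own, counting its generator. The size bounds follow.
\end{proof}

\subsection{Analysis of the Construction}

Apply Lemma~\ref{lem:scheme} to this scheme with $d=4N$. The resulting tree has $2^{O(r)}m^4$ vertices and weights of $O(r\log m)$ bits, and it is constructed in $2^{O(r)}m^{O(1)}$ time. A set of integer loads has diameter at most $4N$ exactly when it lies in some $I_t$. Hence {\it the tree has a partition of range at most $4N$ if and only if the constraint system has a solution.}

\begin{theorem}
\label{thm:many}
For every sufficiently large $k$, there is a tree of maximum degree three with $k^{O(1)}$ vertices whose frontier for $k$ cuts has $k^{\Omega(\log k)}$ intervals.
\end{theorem}
\begin{proof}
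Take $m=2^r$, and let every $R_{ij}$ contain all pairs. The scheme has at most $2^{cr}$ edges for some constant $c$. Choose $r=\lfloor(\log k)/c\rfloor$. Before applying Lemma~\ref{lem:scheme}, bring the number of edges up to $k$ by attaching leaves of offset zero to the root, using edges with domain $\{0\}$. By (\ref{eq:window}), this does not affect validity.

For each integer $t\in[0,N)$, the window $qZ+I_t$ is feasible, so it contains a frontier interval. If two of these windows contained the same interval, then Lemma~\ref{lem:scheme}(b) would give an assignment valid for two integers. Hence $F\ge N=2^{r^2}$.
\end{proof}

ETH asserts that for some $\delta>0$, 3-SAT with $\nu$ variables cannot be solved in $O(2^{\delta\nu})$ time. We use two known results. Under ETH, 3-colorability of a graph with $\nu$ vertices cannot be decided in $2^{o(\nu)}$ time \cite{IPZ}. Unless $\mathrm{FPT}=\mathrm{W}[1]$, the existence of an $r$-clique in a graph with $m$ vertices cannot be decided in $f(r)m^{O(1)}$ time for any computable $f$ \cite{DF}.

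\begin{theorem}
\label{thm:hard}
Consider the problem of finding a partition of minimum range, or of minimum ratio, in a tree of maximum degree three with positive integer weights written in binary.
\begin{enumerate}
\item[(a)] There is no polynomial-time algorithm unless $\mathrm{FPT}=\mathrm{W}[1]$.
\item[(b)] Under ETH there is no $n^{o(\log n)}$-time algorithm, and hence no $k^{o(\log k)}n^{O(1)}$-time algorithm, even for weights of $O(\log^2n)$ bits.
\end{enumerate}
Both statements also hold if $k+1$ centers are given and each part must contain exactly one.
\end{theorem}
\begin{proof}
A partition of minimum range has range at most $4N$ exactly when the constraint system has a solution. By Lemma~\ref{lem:scheme}(c), the same is true of a partition of minimum ratio. Both facts persist if we make the first vertex of each hub a center, since the partitions of Lemma~\ref{lem:scheme}(a) have one hub per part. In the two reductions below, we answer ``no'' at once if a relation is empty.

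(a) Given a graph on $\{0,\dots,m-1\}$, let each $R_{ij}$ be its adjacency relation. The system has a solution exactly when the graph has an $r$-clique. A polynomial-time algorithm would decide this in $2^{O(r)}m^{O(1)}$ time.

(b) Given a graph with $\nu\ge2$ vertices, let $r=\lceil\sqrt\nu\rceil$. Add isolated vertices until there are $r^2$, and divide the vertices into $r$ groups of size $r$. Let $m=3^r$, and let the digit $t_i$ encode a coloring of the $i$-th group. Let $R_{ij}$ consist of the pairs that properly color the subgraph induced by groups $i$ and $j$. The system has a solution exactly when the graph is 3-colorable. The tree has $n=2^{\Theta(r)}$ vertices and weights of $O(r^2)=O(\log^2n)$ bits. An $n^{o(\log n)}$-time algorithm would thus decide 3-colorability in $2^{o(r^2)}=2^{o(\nu)}$ time.
\end{proof}

\section{Conclusion}

When one side of the balance of a tree partition is constrained, parametric search can be made as cheap as a single feasibility test. When both sides are constrained, the test remains polynomial, but there can be $k^{\Theta(\log k)}$ minimal feasible windows, and under ETH finding the narrowest one takes time of this form. The additional cost depends only on the number of cuts. After linear preprocessing, each step along the frontier takes $k^{O(1)}\log^2n$ time, and an approximate answer needs only polynomially many steps.

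We have not tried to optimize the constants in the exponents, and those in our upper and lower bounds are far apart. It would be interesting to find the correct constant for the size of the frontier. It is also natural to ask whether Theorem~\ref{thm:upper} extends to cactus graphs, where the feasibility test is still polynomial \cite{BS}.

\end{document}
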